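# Topological Invariants and Edge Modes of Nonlinear Lattices at Arbitrary Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological invariants of nonlinear lattices are usually computed from plane waves, and their link to edge modes has been established only for weak nonlinearity or special models. We prove bulk-boundary correspondence for arbitrary unit cells and arbitrarily strong odd nonlinearities. Besides symmetry or a conservation law, the only hypothesis is a nonlinear gap: the infinite lattice has no mode with the given frequency and peak amplitude. We construct a Berry phase for reflection-symmetric chains, an integer index for chiral chains, and a Chern number for conservative two-dimensional lattices. Each forces exact edge modes of that amplitude, with no truncation of harmonics. The integer index remains valid where spatial chaos defeats the plane-wave winding number. We verify the gap and evaluate the invariants across amplitude-driven transitions in three models.

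## I. Introduction

Band topology predicts boundary modes from bulk data alone. The photonic, electrical and mechanical lattices that test this prediction become nonlinear at high intensity, where the amplitude itself can drive a topological transition [1–3].

Zhou, Rocklin, Leamy and Yao [1] defined a Berry phase for multi-harmonic plane waves in a two-field chain and showed that reflection quantizes it. They linked it to edge modes by harmonic balance and simulation, and left general unit cells and higher dimensions open. Later work treated chiral symmetry [4] and introduced a nonlinear Chern number, whose correspondence was proved for weak nonlinearity and for a continuum Dirac model [5]. Other approaches analyze the spatial dynamics of a particular chain [6,7], or evaluate an index on a given nonlinear state [8–10]. Sone *et al.* [11] found that spatial chaos destroys the plane-wave correspondence. They proposed that the invariant measures the dimension of a stable manifold at weak nonlinearity, and asked whether an invariant beyond wavenumber space could restore the correspondence. Can a bulk quantity guarantee edge modes when no perturbation theory applies?

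In this paper we show that it can, provided the gap refers to all bounded bulk modes rather than to plane waves alone. Theorem 1 covers every odd model in the class of Ref. [1], and its extension to any unit cell. Theorem 2 answers the question of Ref. [11]. Theorem 3 removes the weak-nonlinearity restriction of Ref. [5] and, for Hamiltonian lattices, also its U(1) symmetry.

Several tools are borrowed. Our gap is Conley's isolation condition [12] applied to the spatial dynamics. The chiral index adapts equivariant cohomological indices and their duality [13,14]. The Chern number uses a Fuller-type count of periodic orbits [15], together with the linear observation that gain and loss at the edges turn a Chern number into a winding number [16]. Degree theory has also been used for nonlinear mechanical zero modes [17].

## II. Nonlinear gap of bulk modes

Consider the chain

$$i\partial_t\Psi_n=f(\Psi_{n-1},\Psi_n,\Psi_{n+1}),\qquad \Psi_n\in\mathbb C^m, \tag{1}$$

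with $f$ continuous and odd. Any finite range reduces to this form by merging cells.

A mode of frequency $\omega>0$ is $\Psi_n(t)=x_n(\omega t)$, where $x_n$ lies in the space $X$ of continuous functions with $x(\theta+\pi)=-x(\theta)$. We put $\|x\|=\max_\theta|x(\theta)|$, using any cell norm that respects the symmetries in use. The *amplitude* of a mode is $\sup_n\|x_n\|$. Since $\partial_\theta$ has a compact inverse on $X$, Eq. (1) becomes

$$x_n=T(x_{n-1},x_n,x_{n+1}),\qquad T=(i\omega\partial_\theta)^{-1}f. \tag{2}$$

The map $T$ is compact: it is continuous and sends bounded sets to precompact sets. Families $T_p$ will have $p$ in a compact metric space and be jointly compact.

**Definition.** The chain is *gapped at $A>0$* if no solution of Eq. (2) on all of $\mathbb Z$ has amplitude exactly $A$.

Bulk modes of other amplitudes are allowed, including solitons and chaotic profiles. For a linear chain, the definition says that no harmonic lies in a band. A *phase* is a path component of gapped triples $(f,\omega,A)$ within a symmetry class. Changing $A$ is equivalent to rescaling $f$.

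We repeatedly use the following *limit principle*. Take solutions of amplitude at most $A$ on intervals that exhaust a line or half-line, with parameters converging at each cell. Then a subsequence converges cell by cell to a solution of the limiting equations. Indeed, each $x_n$ lies in a fixed compact set, so a diagonal argument applies.

**Lemma 1.** *Let every $T_p$ be gapped at $A$. There are $\ell$ and $\varepsilon>0$ with the following property. Suppose $\|x_n\|\le A$ for $|n|\le\ell+1$, and $x_n=T_{p_n}(x_{n-1},x_n,x_{n+1})$ with $\operatorname{dist}(p_n,p_0)\le\varepsilon$ for $|n|\le\ell$. Then $\|x_0\|\le A-\varepsilon$.*

*Proof.* Otherwise let $\ell\to\infty$ and $\varepsilon\to0$. The limit is a bulk solution of amplitude $A$ for some $T_p$. ∎

The same argument shows that being gapped is an open condition. It also shows that a bulk solution of amplitude $A$, if one exists, can be chosen with $\|x_0\|=A$.

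A *termination* of the half-chain $n\ge1$ replaces the right side of Eq. (2) on the first $n_0$ cells by compact maps of $x_1,\dots,x_{n_0+1}$. An *edge mode* is a solution on this half-chain whose amplitude $A$ is gapped. By Lemma 1, it peaks within $n_0+\ell$ cells of the edge and stays below $A-\varepsilon$ afterwards.

Shifting along a sequence that realizes $\limsup\|x_n\|$ produces a bulk solution with that amplitude. Hence **an edge mode either decays to zero or has a tail whose height is a gap-closing amplitude**. This is the general form of the anomalous plateau of Ref. [1].

## III. Quantized invariants and bulk-boundary correspondence

### A. Reflection-symmetric chains

Assume time reversal, $f(\bar\Psi)=\overline{f(\Psi)}$, and reflection, $f(Rz,Ry,Rx)=Rf(x,y,z)$, with $R$ real orthogonal and $R^2=1$. Restrict $X$ to functions with real Fourier coefficients. The gap is needed only in this subspace.

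Close the cells $1,\dots,N$ by mirrors,

$$x_0=\pm Rx_1,\qquad x_{N+1}=Rx_N. \tag{3}$$

Solutions unfold to periodic bulk standing waves, so none has amplitude $A$. Let $D_N^\pm$ be the Leray–Schauder degree [18] of $x-T(x)$ on the ball of radius $A$. It is a signed count of these standing waves. Define

$$\Gamma=\begin{cases}\pi&\text{if } D_N^+\ne D_N^-\text{ for infinitely many }N,\\ 0&\text{otherwise.}\end{cases}$$

**Theorem 1.** *Let the chain be gapped at $A$.*

*(a) $\Gamma$ is constant on each phase.*

*(b) For a linear Hermitian chain with spectrum in $(-\omega,3\omega)$, $\Gamma$ is the Berry phase of the bands above $\omega$.*

*(c) If $\Gamma=\pi$, every continuous path of terminations from the even mirror to the odd mirror contains one with an edge mode of frequency $\omega$ and amplitude $A$.*

The proof is in App. A. It assumes nothing about uniqueness, smoothness or stability of nonlinear bands.

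For the chain of Ref. [1], one such path is $\Psi_0^{(2)}=t\Psi_1^{(1)}$ with $-1\le t\le1$. A path is necessary: even the linear Su–Schrieffer–Heeger (SSH) chain has a midgap mode for only one value of $t$.

### B. Chiral chains

Chiral symmetry gives modes at every symmetric termination. Take two sublattices with

$$i\partial_ta=\epsilon_0a+F_1(a,b),\qquad i\partial_tb=\epsilon_0b+F_2(a,b),\qquad F_1(a,0)=0,$$

as in Ref. [8], and put $F(a)=F_2(a,0)$. Suppose $\epsilon_0=0$ or $F$ is U(1)-covariant. Then $b=0$, $a_n=e^{-i\epsilon_0t}x_n$ is an exact solution whenever

$$F(x_{n-1},x_n,x_{n+1})=0. \tag{4}$$

Here we regard $x_n$ and $F$ as $\mathbb R^m$-valued, so a complex field counts twice. Section II applies with $T=x_n-F$, and the gap refers to Eq. (4). We assume only that $F$ is continuous and odd, so the recursion may be singular or multivalued.

Let $K^+\subset\mathbb R^{2m}$ consist of the pairs $(x_0,x_1)$ that continue to a solution on $n\ge0$ with amplitude at most $A$. Let $M^+\subset K^+$ consist of those with a continuation of amplitude exactly $A$. Define $K^-$ and $M^-$ by continuing to the left.

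The dimension of such a pair is measured as follows. Let $H^*_{\mathbb Z_2}$ be Borel cohomology for the involution $x\mapsto-x$, with mod 2 coefficients, so that $H^*_{\mathbb Z_2}(\{0\})=\mathbb Z_2[\xi]$. For compact symmetric sets $M\subset K$ with $0\in K\setminus M$, let $h(K,M)$ be the least $j$ such that $\xi^j$ extends to a class in $H^j_{\mathbb Z_2}(U,U')$. Here $(U,U')$ may be any pair of symmetric open neighborhoods of $(K,M)$. For a $j$-ball and its boundary, $h=j$. Set

$$h^\pm=h(K^\pm,M^\pm),\qquad \nu=h^+-m. \tag{5}$$

The *genus* of a compact symmetric set is the least $j$ for which it has an odd continuous map to $\mathbb R^j\setminus\{0\}$. A set of genus $j\ge1$ is nonempty and has dimension at least $j-1$.

**Theorem 2.** *Let Eq. (4) be gapped at $A$.*

*(a) $h^++h^-=2m$, and $\nu$ is constant on each phase.*

*(b) For linear $F$, $\nu$ is the winding number of the determinant of its Bloch matrix.*

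*(c) For every odd termination, the edge modes of amplitude $A$ form a set of genus at least $\nu$. At the opposite end of the chain the bound is $-\nu$.*

The proof is in App. B. Thus $\nu$ edge states of linear theory become a family of dimension at least $\nu-1$ at fixed amplitude, without superposition.

### C. Two-dimensional lattices

On a translation-invariant lattice with odd, finite-range interactions, seek waves $\Psi_{n,n'}(t)=x_n(\omega t-kn')$. They obey Eq. (2) with maps $f_k$ and $T_k$. We call the lattice gapped if every $T_k$ is gapped, and treat two conservative classes.

- **(H)** $f=\partial\mathcal H/\partial\bar\Psi$, where $\mathcal H$ is a sum of even $C^1$ local energies. No U(1) symmetry is assumed.
- **(U)** $f$ is U(1)-covariant and conserves the norm locally. Here $X$ contains only the functions $\psi e^{-i\theta}$, and $\operatorname{Im}\langle\psi_n,f_k(\psi)_n\rangle=J_n-J_{n-1}$. The current $J_n$ is continuous in $(\psi_n,\psi_{n+1})$ and vanishes at zero.

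A *conservative termination* modifies finitely many rows within the same class. It is translation invariant along the edge and lets no current through it.

Put $\lambda(s)=(1-e^{2\pi is})/2$ for $0\le s\le1$, and $\lambda(s)=0$ otherwise. On a strip with $x_0=x_N=0$, define

$$S_k(x)_n=\lambda(n/N)\,T_k(x_{n-1},x_n,x_{n+1}). \tag{6}$$

The strip has auxiliary loss on one side, gain on the other, and the physical equation at its center. Appendix C constructs a rational number $\operatorname{wind}(S)$ that generalizes the winding of $\det(1-S_k)$. We define $C=\operatorname{wind}(S)$. In class (U) it is an integer.

**Theorem 3.** *Let the lattice be gapped at $A$.*

*(a) For large $N$, $C$ is well defined, independent of $N$, and constant on each phase.*

*(b) For a linear Hermitian lattice, $C$ is the Chern number of the bands above $\omega$. In class (H) we assume here that the spectrum lies in $(-\omega,3\omega)$.*

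*(c) If $C\neq0$, every conservative termination carries an edge wave of frequency $\omega$ and amplitude $A$ for some $k$.*

## IV. Topological transitions in minimal models

### A. The non-Kerr chain

The minimal model of Ref. [1] is

$$\begin{aligned}i\partial_ta_n&=\epsilon_0a_n+f_1(b_n)+f_2(b_{n-1}),\\ i\partial_tb_n&=\epsilon_0b_n+f_1(a_n)+f_2(a_{n+1}),\end{aligned}$$

with $f_i(y)=c_iy+d_i[(\operatorname{Re}y)^3+i(\operatorname{Im}y)^3]$ and $c_i,d_i>0$. Use the norm $\max(|a|,|b|)$, and let $g_i(y)=c_iy+\tfrac34d_iy^3$.

**Proposition 1.** *Fix $c_1\ne c_2$ and $A$ with $g_1(A)\ne g_2(A)$. For all sufficiently large $\epsilon_0$:*

*(a) The chain is gapped at $A$ for $\omega=\epsilon_0$, and $\Gamma=\pi$ exactly when $g_1(A)<g_2(A)$.*

*(b) If $g_1(A)<g_2(A)$, the open chain $b_0=0$ has an exact periodic mode of frequency $\epsilon_0+O(1/\epsilon_0)$. Uniformly in $n$ and $\theta$, it lies within $O(1/\epsilon_0)$ of*

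$$a_n=\alpha_ne^{-i\theta},\qquad b_n=0,\qquad \alpha_1=A,\qquad g_1(\alpha_n)+g_2(\alpha_{n+1})=0. \tag{7}$$

*If also $c_1>c_2$, this mode continues to a whole interval of frequencies around $\epsilon_0$.*

The proof is in App. D. The couplings stay fixed as $\epsilon_0$ grows, so the nonlinearity may far exceed the linear gap. The proposition confirms the harmonic-balance transition and profiles of Ref. [1] in this regime. It also shows that the frequency of the plateau modes is not pinned to $\epsilon_0$.

### B. The chaotic SSH chain

In the model of Ref. [11], Eq. (4) reads $x_{n+1}=-(\tau-|x_n|^2)x_n$ with $x_n\in\mathbb C$, where $\tau$ is their parameter $a$. The modulus is iterated by $g(\rho)=|\tau-\rho^2|\rho$. At a gapped amplitude there are two cases.

If every iterate of $A$ is at most $A$, then $M^-$ is empty, since otherwise forward iteration would produce a bulk solution of amplitude $A$. Hence $h^-=0$ and $\nu=2$, corresponding to one complex mode.

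Otherwise the open chain has no edge mode of amplitude $A$, so $\nu\le0$ by Theorem 2(c). Also $x_0\ne0$ on $M^-$, so $h^-\le2$ by Lemma 2(i) of App. B. Hence $\nu=0$.

Thus $\nu$ decides existence exactly. Both cases occur for every $2<\tau<3$, a range that includes the chaotic regime reported in Ref. [11].

- For $2(\tau/3)^{3/2}<A<\sqrt{\tau+1}$, we have $\max_{[0,A]}g<A$. The chain is gapped and $\nu=2$. Edge modes exist for every odd termination and survive small odd perturbations of the bulk, even if their tails are chaotic.
- For $A$ slightly above $\sqrt{\tau-1}$, we have $g(g(A))>A$, because $g$ has slope $3-2\tau<-1$ at that fixed point. The chain is gapped and $\nu=0$.

In the second window, the plane waves of amplitude $A$ are those of a *topological* linear SSH chain with hopping ratio $|\tau-A^2|<1$. No invariant built only from those plane waves can therefore decide existence. The index $\nu$ separates the two systems.

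### C. The nonlinear Chern insulator

After a change of basis and an energy shift $\epsilon_0>0$, the nonlinear Qi–Wu–Zhang model of Ref. [5] is

$$\begin{aligned}i\partial_ta_n&=(\epsilon_0+\sin k)a_n+\mu_nb_n+b_{n-1},\\ i\partial_tb_n&=(\epsilon_0-\sin k)b_n+\mu_na_n+a_{n+1}.\end{aligned}$$

Here $\mu_n=u+\cos k+\kappa I_n$ and $I_n=|a_n|^2+|b_n|^2$. The model is in class (U), and we use the Euclidean norm.

**Proposition 2.** *If $|\kappa|A^2\le\frac12$ and $u+\kappa A^2\notin\{0,\pm2\}$, the lattice is gapped at $A$ for $\omega=\epsilon_0$. Moreover, $C$ equals the Chern number of the linear model with mass $u+\kappa A^2$.*

The proof is in App. D. Up to sign convention, this is the nonlinear Chern number of Ref. [5]. For example, $u=-2.1$ and $\kappa A^2=0.5$ give $|C|=1$, although the linear lattice is trivial. Edge waves then exist on the lattice itself, for every conservative termination.

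Non-Kerr examples follow from saturation. Suppose a lattice in class (H) has $f(\Psi)=H_0\Psi+o(|\Psi|)$ at small fields and $f(\Psi)=H_\infty\Psi+o(|\Psi|)$ at large fields, with both limits gapped as in Theorem 3(b). The family $f(A\Psi)/A$ extends continuously to $A\in[0,\infty]$. Hence $C$ equals the Chern number of $H_0$ at small $A$ and that of $H_\infty$ at large $A$.

## V. Conclusions

Bulk-boundary correspondence holds at any amplitude that no bulk mode shares. It yields exact edge modes in one and two dimensions, and their tails either vanish or reach a gap-closing amplitude.

The theorems concern existence and leave dynamical stability open. The gap must be checked for each model, and bulk solitons can close it over whole ranges of amplitude. The identification with band invariants is proved in phases that contain a linear system, and Sec. IV B shows that it can fail elsewhere. The threshold on $\epsilon_0$ in Proposition 1 is not explicit, so we do not claim that it covers the values simulated in Ref. [1]. Even nonlinearities and disordered bulks remain to be treated.

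## Appendix A: Proof of Theorem 1

(a) Along a gapped path, Eq. (3) never admits a solution of amplitude $A$. Each $D_N^\pm$ is therefore constant by homotopy invariance.

(b) On the harmonic $e^{-il\theta}$, the map $T$ is $H/(l\omega)$. The degree is $(-1)^r$, where $r$ counts eigenvalues of $T$ above 1, and only $l=1$ contributes. Let $p$ be the number of bands above $\omega$. Let $p_q^\pm$ count their states with $R=\pm1$ at $q=0,\pi$.

For the even left mirror, each pair $q=\pm\pi j/N$ with $0<j<N$ contributes $p$. The point $q=0$ contributes $p_0^+$, and $q=\pi$ contributes $p_\pi^-$. For the odd mirror, each pair $q=\pm\pi(j-\frac12)/N$ with $1\le j\le N$ contributes $p$. Thus $r^+-r^-=p_\pi^--p_0^-$, and

$$D_N^+D_N^-=(-1)^{p_0^-+p_\pi^-}=e^{i\gamma}.$$

The last equality is the standard parity formula for the Berry phase $\gamma$ [19].

(c) Keep the right mirror and move the left termination along the path. If $D_N^+\neq D_N^-$, some termination $t_N$ has a solution of amplitude $A$. After reflection in the right mirror, this solution obeys the bulk equation for $n_0<n\le2N-n_0$. For large $N$, Lemma 1 places its peak at $n\le n_0+\ell$. Pass to a subsequence with $t_N\to t$. The limit principle gives an edge mode of amplitude $A$. ∎

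## Appendix B: Proof of Theorem 2

### 1. Properties of the index

**Lemma 2.** *The following hold for pairs in $V=\mathbb R^d$.*

*(i) $h(K,M)\le\operatorname{genus}(M)\le d$.*

*(ii) There are neighborhoods $(U,U')$ of $(K,M)$ such that $h(K_1,M_1)\le h(K,M)$ whenever a linear map sends $(K_1,M_1)$ into $(U,U')$.*

*(iii) Let $Z$ be the zero set of an odd continuous map $\Phi:V\to\mathbb R^e$ in a closed norm ball $B$ about 0. If $Z\cap\partial B=Z_1\cup Z_2$ with $Z_i$ compact and symmetric, then $h(Z,Z_1)+h(Z,Z_2)\ge d-e$.*

*(iv) If $K^+\cap M^-=M^+\cap K^-=\emptyset$, then $h^++h^-\le d$.*

*Proof.* The Thom class $\vartheta_j\in H^j_{\mathbb Z_2}(\mathbb R^j,\mathbb R^j\setminus0)$ restricts to $\xi^j$ at the origin.

(i) Extend an odd map $M\to\mathbb R^j\setminus0$ to an odd map on $V$, and pull back $\vartheta_j$.

(ii) Pull back a class that realizes $h(K,M)$.

(iii) Let $\alpha_i\in H^{h_i}_{\mathbb Z_2}(U_i,U_i')$ realize the two indices. The set $Q=Z\setminus(U_1'\cup U_2')$ is compact and lies in the interior of $B$. By excision, $\alpha_1\smile\alpha_2\smile\Phi^*\vartheta_e$ defines a class on $(B,B\setminus Q)$, and hence on $(B,\partial B)$. It restricts to $\xi^{h_1+h_2+e}\neq0$ at the origin. By the Thom isomorphism, $H^*_{\mathbb Z_2}(B,\partial B)$ vanishes below degree $d$.

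(iv) Choose a compact symmetric smooth neighborhood $\Omega$ of $K^+\cap K^-$ that misses $M^+\cup M^-$. On $\partial\Omega$ the sets $K^+$ and $K^-$ are disjoint. We can therefore split $\partial\Omega=\partial_+\cup\partial_-$ into symmetric submanifolds with common boundary, such that $K^\pm\cap\partial_\mp=\emptyset$.

The pair $(V\setminus\partial_\mp,V\setminus\Omega)$ is a neighborhood of $(K^\pm,M^\pm)$. By excision and collars it has the cohomology of $(\Omega,\partial_\pm)$.

Remove a small open ball about 0 from $\Omega$ and divide by $\pm1$. The result is a compact $d$-manifold $Y$. Its boundary consists of $\Sigma=\mathbb{RP}^{d-1}$ and the images $Y_\pm$ of $\partial_\pm$. By Mayer–Vietoris, for $j<d$ the class $\xi^j$ extends to $(\Omega,\partial_\pm)$ exactly when $H^j(Y,Y_\pm)\to H^j(\Sigma)=\mathbb Z_2$ is onto.

If $h^+=0$, use (i). Otherwise put $j=h^+-1$. The restriction from $(Y,Y_+)$ is then zero, so the generator of $H_j(\Sigma)$ vanishes in $H_j(Y,Y_+)$. It is therefore the boundary of a class in

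$$H_{j+1}(Y,Y_+\cup\Sigma)\cong H^{d-1-j}(Y,Y_-),$$

where the isomorphism is Lefschetz duality [20, Thm. 3.43]. The dual class restricts on $\Sigma$ to the Poincaré dual of that generator, which is nonzero. Hence $h^-\le d-1-j=d-h^+$. ∎

### 2. Bulk invariance and edge modes

The sets $K^\pm$ and $M^\pm$ are compact by the limit principle and Lemma 1. A point of $K^+\cap M^-$ or $M^+\cap K^-$ would glue to a bulk solution of amplitude $A$. These intersections are thus empty, and in particular $0\notin M^\pm$.

(a) Lemma 2(iv) gives $h^++h^-\le2m$. For the reverse inequality, let $Z$ be the solutions on cells $0,\dots,N$ with amplitude at most $A$, with Eq. (4) imposed for $0<n<N$. There are $2m$ more unknowns than equations.

By Lemma 1, a solution of amplitude $A$ peaks within a fixed distance of the left end or of the right end. Call the corresponding sets $Z_1$ and $Z_2$. For large $N$, the limit principle shows that projection onto the first two cells sends $(Z,Z_1)$ into any given neighborhood of $(K^+,M^+)$. Likewise, the last two cells send $(Z,Z_2)$ into any given neighborhood of $(K^-,M^-)$. Parts (ii) and (iii) give $h^++h^-\ge2m$.

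Along a gapped path, the limit principle also keeps $(K^\pm,M^\pm)$ inside any given neighborhoods under small changes of parameter. By (ii), neither index can jump upward. Their sum is fixed, so both are constant.

(b) Write $F=\sum_{j=-1}^1F^{(j)}x_{n+j}$, and let $W$ be the winding number of $\det\sum_jF^{(j)}e^{ijq}$. The bounded solutions to the right form a space whose dimension is the number of zeros of $\det\sum_jF^{(j)}z^{j+1}$ in $|z|<1$ [21]. This number is $m+W$. To the left it is $m-W$. Thus $K^\pm$ lie in subspaces of dimension at most $m\pm W$, and (i) gives $h^\pm\le m\pm W$. Part (a) forces equality.

(c) Use cells $1,\dots,N$ and impose the terminated equations for $n<N$. There are now $m$ more unknowns than equations. Defining $Z,Z_1,Z_2$ as before, we obtain for large $N$

$$\operatorname{genus}(Z_1)\ge h(Z,Z_1)\ge m-h^-=\nu.$$

The set $\mathcal E$ of edge modes of amplitude $A$ is compact in the product topology. Extend an odd map $\mathcal E\to\mathbb R^j\setminus0$ to an odd map on all sequences of amplitude at most $A$. By the limit principle, this extension is nonzero on $Z_1$, padded with zeros, for large $N$. Hence $j\ge\nu$. Reversing the chain exchanges $h^+$ and $h^-$, which gives the other bound. ∎

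## Appendix C: Proof of Theorem 3

### 1. Nonlinear winding number

Let $S_k$ be a loop of compact maps on finitely many cells. Assume that they commute with shifts of $\theta$ and have no fixed point of amplitude $A$.

First suppose that the space is a finite sum $V=\mathbb C^d$ of Fourier components. A shift by $\chi$ multiplies the $j$th coordinate by $e^{il_j\chi}$. We take $l_j>0$ by conjugating the negative harmonics. For $z\in S^{2d-1}$, let $v(z)$ be $(z_1^{l_1},\dots,z_d^{l_d})$ rescaled to amplitude $A$. Then

$$(t,k,z)\mapsto v(z)-tS_k(v(z))$$

is a section of the complex rank-$d$ bundle $(S^{2d-1}\times V)/U(1)$ over the $2d$-manifold $[0,1]\times S^1\times\mathbb{CP}^{d-1}$. It does not vanish on the boundary. Define $\operatorname{wind}(S)$ as its signed zero count (relative Euler number) divided by $l_1\cdots l_d$. It has three properties.

- **(W1)** It is invariant under homotopies with no fixed point of amplitude $A$, and it vanishes for $S=0$.
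- **(W2)** Coordinates in which $S$ vanishes identically may be deleted. Such a component of the section is a positive multiple of $z_j^{l_j}$, which multiplies the zero count by $l_j$.
- **(W3)** If $S$ is complex linear and all $l_j=1$, it equals the winding number $W$ of $\det(1-S_k)$. Indeed, $1-S_k$ deforms to $\operatorname{diag}(e^{iWk},1,\dots,1)$. By (W2) we need only count zeros of $1-t+te^{iWk}$, and we orient $[0,1]\times S^1$ so that this count is $W$.

In infinite dimensions, compactness bounds $\|x-S_k(x)\|$ away from zero at amplitude $A$. The Fejér means of $S_k$ commute with shifts, have finite-dimensional range, and converge uniformly on the ball. By (W1) and (W2), all sufficiently high means give the same number. We take this as the definition, and the three properties persist.

### 2. Conservation excludes complex coupling

**Lemma 3.** *If $\lambda$ is not real, $x=\lambda T_k(x)$ has no nonzero bounded solution, either in the bulk or at a conservative termination.*

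*Proof.* In class (H), merge rows so that each local energy involves two adjacent rows. Let $\mathcal H_n(x_n,x_{n+1})$ be its integral over $\theta$. Shift invariance gives $D_1\mathcal H_n\cdot x_n'+D_2\mathcal H_n\cdot x_{n+1}'=0$. Put $J_n=\frac12D_1\mathcal H_n\cdot x_n'$. Pairing $i\omega\lambda^{-1}x_n'=f_k(x)_n$ with $x_n'$ yields

$$\operatorname{Re}(i\omega/\lambda)\int|x_n'|^2d\theta=J_n-J_{n-1}.$$

In class (U) we have instead $\operatorname{Im}(\omega/\lambda)|\psi_n|^2=J_n-J_{n-1}$. In both cases the prefactor is nonzero, and $J_0=0$ at a termination.

The sequence $J_n$ is monotone and bounded, so the left sides are summable and tend to zero. This forces $J_n\to0$ at infinity. Hence $J_n\equiv0$ and every left side vanishes. Since $X$ contains no nonzero constant, $x=0$. ∎

### 3. Invariance and edge waves

(a) The only real values of $\lambda(s)$ are 0 and 1. By Lemma 3, the whole family $\lambda(s)T_k$ is gapped at $A$.

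A fixed point of Eq. (6), extended by zeros, solves a slowly varying equation on $\mathbb Z$. Lemma 1 excludes amplitude $A$ for all real $N\ge N_0$, with $N_0$ uniform along a gapped path. Cells $n\ge N$ may be added or deleted by (W2). Varying $N$ or the lattice continuously and using (W1) proves the claim.

(c) Let $T_k^{\rm e}$ describe the terminated half-lattice. On cells $1,\dots,2N$ with $N>n_0$, set

$$S_k^s(x)_n=\lambda(s+n/N)\,T_k^{\rm e}(x)_n,\qquad -1\le s\le1.$$

At $s=-1$ the first $N$ components vanish, so (W2) gives $\operatorname{wind}(S^{-1})=C$. At $s=1$ the map is zero. If $C\ne0$, then by (W1) every large $N$ has some $(s_N,k_N)$ with a fixed point of amplitude $A$.

By Lemma 1, the peak of this fixed point stays within a fixed distance of the edge. Take a subsequence with $(s_N,k_N)\to(s,k)$. The limit principle gives a half-lattice solution of $x=\lambda(s)T_k^{\rm e}(x)$ with amplitude $A$. Lemma 3 makes $\lambda(s)$ real, and it cannot be zero. Hence $\lambda(s)=1$, and the solution is a physical edge wave.

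### 4. Linear lattices

(b) For $l\neq1$, the eigenvalues of $H/(l\omega)$ are real and below 1. These harmonics of $T_k$ can thus be scaled to zero while every $\lambda(s)T_k$ stays gapped. By (W2) and (W3), $C$ is the winding number of $\det\operatorname{Op}(\sigma)$, with $\sigma=1-\lambda(s)H(q,k)/\omega$.

Here, for $\sigma=\sum_j\sigma_j(s)e^{ijq}$, we set $\operatorname{Op}(\sigma)x_n=\sum_j\sigma_j(n/N)x_{n+j}$ on the ring $\mathbb Z_N$. Since $\lambda(0)=0$, its determinant equals that of the strip. For smooth periodic symbols, Taylor expansion gives

$$\operatorname{Op}(\sigma)\operatorname{Op}(\sigma')=\operatorname{Op}\!\Big(\sigma\sigma'-\frac iN\,\partial_q\sigma\,\partial_s\sigma'\Big)+O(N^{-2}) \tag{C1}$$

in operator norm. Also, $\operatorname{Tr}\operatorname{Op}(\sigma)=\frac N{2\pi}\int\operatorname{tr}\sigma\,ds\,dq$, up to a rapidly decaying error.

By Eq. (C1), invertible symbols give invertible operators for large $N$. We may therefore deform $H/\omega$ linearly to $2P$, where $P$ projects onto the bands above $\omega$. Then $\sigma=Q+zP$, with $Q=1-P$ and $z=e^{2\pi is}$.

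Put $L_\mu=\sigma^{-1}\partial_\mu\sigma$. Equation (C1) gives

$$\operatorname{Op}(\sigma)^{-1}\operatorname{Op}(\partial_k\sigma)=\operatorname{Op}\!\Big(L_k+\frac iN L_q\,\partial_sL_k\Big)+O(N^{-2}).$$

Since $\det\sigma$ is independent of $k$, we have $\operatorname{tr}L_k=0$. Therefore

$$C=\frac1{4\pi^2}\int\operatorname{tr}(L_q\,\partial_sL_k)\,ds\,dq\,dk+O(1/N).$$

Now $L_q=[(z-1)Q+(1-\bar z)P]\,\partial_qP$ and $\partial_sL_k=2\pi i\,(zQ+\bar zP)\,\partial_kP$. Using $(\partial P)P=Q\,\partial P$, the integral over $s$ equals $-2\pi i\operatorname{tr}P[\partial_qP,\partial_kP]$. Letting $N\to\infty$,

$$C=\frac1{2\pi i}\int\operatorname{tr}P[\partial_qP,\partial_kP]\,dq\,dk. \qquad ∎$$

## Appendix D: Gaps and modes of the minimal models

### 1. Proof of Proposition 1

Let $\varphi$ be the coupling part of $f$, and put $E=\omega-\epsilon_0$ and $\delta=1/\omega$. Let $\Pi$ project onto $e^{-i\theta}$. The operator $G=(i\partial_\theta-1)^{-1}(1-\Pi)$ is bounded, and the mode equation is equivalent to

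$$\Pi(\varphi(x)-Ex)=0,\qquad (1-\Pi)x=\delta\,G(\varphi(x)-Ex). \tag{D1}$$

For real $\alpha$ we have $\Pi f_i(\alpha e^{-i\theta})=g_i(\alpha)e^{-i\theta}$.

(a) Set $E=0$, and deform $f_i(y)$ to $(1-t)f_i(y)+t\,y\,g_i(A)/A$. The corresponding functions $g_i^t$ are odd and increasing, with $g_i^t(A)=g_i(A)$.

Suppose the gap failed along a sequence $\delta\to0$. Center each solution at its peak and take a limit in Eq. (D1). We obtain real sequences $\alpha_n,\beta_n$ of maximum modulus $A$, with

$$g_1^t(\alpha_n)+g_2^t(\alpha_{n+1})=0,\qquad g_1^t(\beta_n)+g_2^t(\beta_{n-1})=0.$$

The two equations containing an entry of modulus $A$ give $g_1(A)\le g_2(A)$ and $g_2(A)\le g_1(A)$, a contradiction. The whole path is thus gapped for large $\epsilon_0$. It ends at a linear SSH chain with hoppings $g_i(A)/A$, and Theorem 1(a,b) applies.

(b) Equation (D1) is smooth on bounded sequences in $X$, and Eq. (7) solves it at $\delta=E=0$. The $\alpha_n$ alternate in sign, and $|\alpha_n|$ decreases to a limit $\alpha_\infty$. This limit is 0 if $c_1<c_2$, and the positive root of $g_1=g_2$ if $c_1>c_2$. In both cases $g_1'(\alpha_\infty)<g_2'(\alpha_\infty)$.

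Fix the fundamental harmonic of $a_1$ to be $A$, and linearize. The second equation is the identity on the higher harmonics. For the variations $\zeta_n$ and $\beta_n$ of the fundamental harmonics of $a_n$ and $b_n$, the remaining blocks are

$$g_1'(\alpha_n)\zeta_n+g_2'(\alpha_{n+1})\zeta_{n+1}\quad(\zeta_1=0),\qquad c_1\beta_n+c_2\beta_{n-1}-E\alpha_n\quad(\beta_0=0).$$

The first is invertible on $\ell^\infty$, because its forward recursion is eventually contracting.

If $c_1>c_2$, the second is invertible in $\beta$ for the same reason. The implicit function theorem then gives a solution for all small $(\delta,E)$.

If $c_1<c_2$, the map $\beta\mapsto(c_1\beta_n+c_2\beta_{n-1})_n$ is injective. Backward recursion shows that its range is the kernel of $y\mapsto\sum_n(-c_1/c_2)^ny_n$. This functional is nonzero on $\alpha$, since all terms have the same sign. The block is therefore invertible in $(\beta,E)$. The implicit function theorem gives a solution with $E(\delta)=O(\delta)$, and $\epsilon_0=1/\delta-E(\delta)$ takes all large values. ∎

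### 2. Proof of Proposition 2

Replace $I_n$ in $\mu_n$ by $(1-t)I_n+tA^2$. This path stays in class (U) and ends at the stated linear model. It suffices to show that it is gapped.

For $\sin k\ne0$, the stationary equations give $I_n\sin k=J_n-J_{n-1}$ with $J_n=\operatorname{Re}(\bar b_na_{n+1})$. As in Lemma 3, every bounded solution vanishes.

For $\sin k=0$, they give $a_{n+1}=-\mu_na_n$ and $b_{n-1}=-\mu_nb_n$. Suppose $I_0=A^2=\sup_nI_n$. Put $p=|\mu_0|$, which differs from 1 by hypothesis, and $y_\pm=1-I_{\pm1}/A^2\ge0$. Then $|\mu_{\pm1}|\le p+y_\pm/2$. If $2-p^2-y_\pm>0$, the arithmetic-geometric mean inequality gives

$$\mu_{\pm1}^2(2-p^2-y_\pm)\le\Big[1-\tfrac13(1-p)^2\Big]^3<1.$$

Otherwise the left side is nonpositive, so it is again below 1. Since $|b_0|=|\mu_1b_1|$ and $|a_0|=|\mu_{-1}a_{-1}|$, it follows that

$$|b_1|^2\ge(2-p^2-y_+)|b_0|^2,\qquad |a_{-1}|^2\ge(2-p^2-y_-)|a_0|^2.$$

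At least one inequality is strict, because $a_0$ and $b_0$ are not both zero. Adding $|a_1|^2+|b_{-1}|^2=p^2A^2$ yields

$$I_1+I_{-1}>(2-y_+-y_-)A^2=I_1+I_{-1},$$

a contradiction. ∎

## References

[1] D. Zhou, D. Z. Rocklin, M. Leamy, and Y. Yao, Nat. Commun. **13**, 3379 (2022); arXiv:2012.14103.

[2] Y. Hadad, A. B. Khanikaev, and A. Alù, Phys. Rev. B **93**, 155112 (2016).

[3] T. Tuloup, R. W. Bomantara, C. H. Lee, and J. Gong, Phys. Rev. B **102**, 115411 (2020).

[4] D. Zhou, New J. Phys. **26**, 073009 (2024).

[5] K. Sone, M. Ezawa, Y. Ashida, N. Yoshioka, and T. Sagawa, Nat. Phys. **20**, 1164 (2024).

[6] Y.-P. Ma and H. Susanto, Phys. Rev. E **104**, 054206 (2021).

[7] K. Sone and Y. Hatsugai, arXiv:2501.10087.

[8] L. Jezequel and P. Delplace, arXiv:2107.10016.

[9] S. Wong, T. A. Loring, and A. Cerjan, arXiv:2307.08374.

[10] Liu Bi Tao, S. Roy, and J. Gong, arXiv:2610.04984.

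[11] K. Sone, M. Ezawa, Z. Gong, T. Sawada, N. Yoshioka, and T. Sagawa, arXiv:2403.03038.

[12] C. Conley, *Isolated Invariant Sets and the Morse Index* (AMS, 1978).

[13] E. R. Fadell and P. H. Rabinowitz, Invent. Math. **45**, 139 (1978).

[14] C. Manolescu, J. Amer. Math. Soc. **29**, 147 (2016), building on work of K. Frøyshov.

[15] F. B. Fuller, Amer. J. Math. **89**, 133 (1967); J. Ize and A. Vignoli, *Equivariant Degree Theory* (de Gruyter, 2003).

[16] F. Schindler, K. Gu, B. Lian, and K. Kawabata, arXiv:2304.03742.

[17] P.-W. Lo *et al.*, Phys. Rev. Lett. **127**, 076802 (2021).

[18] K. Deimling, *Nonlinear Functional Analysis* (Springer, 1985).

[19] J. Zak, Phys. Rev. Lett. **62**, 2747 (1989); T. L. Hughes, E. Prodan, and B. A. Bernevig, Phys. Rev. B **83**, 245132 (2011).

[20] A. Hatcher, *Algebraic Topology* (Cambridge, 2002).

[21] I. Gohberg, P. Lancaster, and L. Rodman, *Matrix Polynomials* (Academic Press, 1982).
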